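\documentclass[aps,pra,onecolumn,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cG}{{\cal G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Stable vortices of every topological charge in a fixed nonlinear photonic quasicrystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linearly stable vortices of every topological charge are shown to coexist, at one propagation constant, in photonic quasicrystals induced by $5$ or $8$ beams. This is proved in the continuum model, for any lattice depth and wavenumber in the cubic case, and for any depth and small wavenumber in the saturable case. More generally, in a mirror-symmetric almost periodic lattice, one symmetric fundamental soliton obeying the standard stability conditions gives rise to linearly stable vortices of all charges $S\ge2$.
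\end{abstract}

\maketitle

{\it Introduction}. A lattice can protect an optical or matter-wave vortex from azimuthal breakup, but its symmetry also restricts the charge $S$. For rotationally symmetric states, the order of the point group bounds the charge of the central singularity \cite{ferrando,kartashov}, and larger total charges require singularities off the axis \cite{garcia}. In square lattices, asymmetric vortices have been computed \cite{alexander}, and simulations have shown robust twelve-lobe rings with $S=4$ to $6$ \cite{sakaguchi}. A rigorous stability theory is available for discrete vortices near the anti-continuum limit \cite{peli}. In continuous periodic media, rigorous results include the instability of positive multibump states \cite{ackermann} and the analysis of one-dimensional multipulses \cite{bengel}.

For quasicrystals, Law, Saxena, Kevrekidis and Bishop \cite{law} numerically found stable vortices with $S=3,4$ in the five-beam lattice and with $S=3$ in the eight-beam lattice. Their contours admit no higher charge. Later numerical work has treated moir\'e lattices \cite{moire}, azimuthally modulated Bessel lattices \cite{zhao}, and quasicrystals whose rotational order is changed by a disclination \cite{zhong}. The last of these reaches $S=3$ with sevenfold symmetry.

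Here we prove that a single quasicrystal supports linearly stable vortices of all charges. The lattice and the propagation constant stay fixed as $S$ grows, and no tight-binding approximation is made. The vortex of charge $S$ has $2S+1$ lobes, the fewest possible when each phase step is smaller than $\pi$. To our knowledge, stability at unbounded charge has not previously been established for a fixed continuous quasicrystal.

\medskip
{\it Theoretical Setup}. The model is that of Ref.~\cite{law},
\begin{equation}
i\partial_zU+\tfrac12\nabla^2U+F(|U|^2)U-V(x)U=0,\qquad x=(x_1,x_2)\in\RR^2,
\label{nls}
\end{equation}
with $F(s)=s$ (cubic) or $F(s)=s/(1+s)$ (saturable). The $N$-beam lattice, for $N\ge3$ and $E,k>0$, is
\begin{equation}
V=\frac{E}{1+I},\qquad I(x)=\frac1{N^2}\Big|\sum_{j=1}^Ne^{ikb_j\cdot x}\Big|^2,\qquad
b_j=\Big(\cos\frac{2\pi j}N,\sin\frac{2\pi j}N\Big).
\label{lattice}
\end{equation}
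More generally, we allow any smooth real $V$ with bounded derivatives that is even in $x_2$ and almost periodic, meaning that its translates are precompact in the supremum norm. This class contains (\ref{lattice}), as well as mirror-symmetric periodic and moir\'e lattices.

We use the real inner product $\ip uv={\rm Re}\int u\bar v$, with norm $\|\cdot\|$. Stationary states $U=e^{-i\beta z}u(x)$ solve
\begin{equation}
\cH u=f(u),\qquad \cH=-\tfrac12\nabla^2+V-\beta,\qquad f(u)=F(|u|^2)u .
\label{stat}
\end{equation}
Throughout, $\beta$ lies in the semi-infinite gap, so that $\cH\ge\gamma>0$. Small perturbations of $u$ evolve by
\begin{equation}
\partial_zv=\cK v,\qquad \cK=-i\cL,\qquad \cL=\cH-Df(u),
\label{lin}
\end{equation}
where $Df$ is the real derivative. Phase invariance gives $\cL(iu)=0$. We call $u$ {\it linearly stable} if the spectrum of $\cK$ is purely imaginary and all solutions of (\ref{lin}) obey
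\begin{equation}
\sup_{z\in\RR}\,{\rm dist}_{H^1}\big(v(z),\RR iu\big)\le C\|v(0)\|_{H^1}.
\label{bounded}
\end{equation}
Thus only the overall phase may drift.

The building block is a {\it seed}: a positive solution $\phi\in H^2$ of (\ref{stat}), even in $x_2$, such that $L_+=\cH-f'(\phi)$ is invertible, has exactly one negative eigenvalue, and satisfies
\begin{equation}
\kappa:=-\ip\psi\phi>0,\qquad \psi:=L_+^{-1}\phi .
\label{vk}
\end{equation}
Since $\psi=\partial_\beta\phi$, Eq.~(\ref{vk}) is the Vakhitov--Kolokolov condition $dP/d\beta<0$ on the power $P=\|\phi\|^2$. These are the usual spectral and slope conditions for a fundamental lattice soliton \cite{sivan}.

\smallskip
{\bf Theorem 1.} {\it Suppose that $V$ has a seed at $\beta$. For every integer $S\ge2$, Eq.~(\ref{stat}), with the same $V$ and $\beta$, has a linearly stable solution $u\in H^2$ with $2S+1$ lobes at the vertices of a simple polygon. The field has no zero on this polygon, and its winding number along it is $S$. The same holds for $S=1$ if $V$ is invariant under rotation by $2\pi/N$ for some $N\ge3$, $N\ne4$.}

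\smallskip
The statement about lobes means that $u$ can be taken arbitrarily close in $H^2$ to a sum of phase-rotated translates of $\phi$, one at each vertex. Complex conjugation gives the charge $-S$.

\smallskip
{\bf Theorem 2.} {\it For each $N\ge3$ there is $c_N>0$ such that the lattice (\ref{lattice}) has a seed at $\beta=E/2-\omega$ whenever
\[
k^2\le c_N\omega,\qquad Ek^2\le c_N\omega^2,
\]
and, in the saturable case only, $\omega\le c_N$.}

\smallskip
Consequently, for $N=5$, $N=8$ and every other $N\ge5$, the cubic model has linearly stable vortices of all nonzero charges at each sufficiently negative $\beta$. This holds for all $E$ and $k$, including the values $E=5$, $k=2\pi/5$ of Ref.~\cite{law}. The saturable model has them on an interval of $\beta$, for every $E$ and all sufficiently small $k$.

The mechanism is as follows. Distant copies of the seed interact through their tails, and stability calls for phase steps between $\pi/2$ and $\pi$ \cite{peli,sakaguchi}. In an aperiodic medium we control only the exponential order of the couplings, so their ratios may be very large. This is an obstacle, because the same power must flow through every link. However, on a ring of $2S+1$ lobes the steps need to fall short of $\pi$ by a total of only $\pi$. Two equally weak links can supply almost all of this deficit, whatever the other couplings are. A mirror symmetry provides such a pair, and no rotational symmetry is required.

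\medskip
{\it Analytical Results}. Steps (i)--(vii) prove Theorem 1, and step (viii) proves Theorem 2. The letters $c,C$ denote positive constants.

\smallskip
(i) {\it Decay in the lattice.} Let $B(y)$ be the unit disc about $y$, and set
\[
g_y=\cH^{-1}{\bf 1}_{B(y)},\qquad d(x,y)=-\log g_y(x).
\]
We first show that there is a norm $\alpha$ on $\RR^2$ such that
\begin{equation}
d(x,y)=\alpha(x-y)+o(|x-y|)\quad\hbox{uniformly as }|x-y|\to\infty .
\label{shape}
\end{equation}
Such Lyapunov norms, and their construction by subadditivity, are known from random potentials \cite{sznitman,ruess}. We give a proof because uniformity in both points is needed.

For real $w$ with $\|w\|_\infty\le\gamma/2$, the operator $(\cH+w)^{-1}$ is uniformly bounded from $L^2$ to $H^2\subset L^\infty$. It is positivity improving, by the Feynman--Kac formula
\[
(\cH+w)^{-1}h(x)=\int_0^\infty\mathbb E_x\Big[e^{-\int_0^s(V-\beta+w)(X_r)dr}\,h(X_s)\Big]ds ,
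\]
where $X$ is Brownian motion. Replacing $V-\beta$ by $\|V-\beta\|_\infty$ bounds $g_y$ from below, and the Combes--Thomas estimate bounds it from above. Thus
\begin{equation}
c|x-y|-C\le d(x,y)\le C|x-y|+C .
\label{rough}
\end{equation}
On any disc $B(x')$ we have $g_y\ge c\,g_y(x')\ge c'g_y(x')g_{x'}$. The first inequality is Harnack's if $|x'-y|\ge4$, and follows from (\ref{rough}) otherwise. Hence $h=g_y-c'g_y(x')g_{x'}$ is nonnegative on $B(x')$, while $\cH h\ge0$ outside. Testing with the negative part of $h$ and using $\cH\ge\gamma$ gives $h\ge0$ everywhere, that is,
\begin{equation}
d(x,y)\le d(x,x')+d(x',y)+C .
\label{triangle}
\end{equation}
Together with (\ref{rough}), this yields
\begin{equation}
|d(x,y)-d(x',y')|\le C(1+|x-x'|+|y-y'|).
\label{lip}
\end{equation}
Since $\int_{B(x)}g_y=\int_{B(y)}g_x$, it follows that $|d(x,y)-d(y,x)|\le C$.

If $0<t<1$ and $\|w\|_\infty\le t\gamma/2$, H\"older's inequality in the Feynman--Kac formula gives
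\begin{equation}
(\cH+w)^{-1}{\bf 1}_{B(y)}\le g_y^{1-t}\big[(\cH+w/t)^{-1}{\bf 1}_{B(y)}\big]^t\le Cg_y^{1-t}.
\label{holder}
\end{equation}
Call $a$ an $\eta$-period if $\|V(\cdot+a)-V\|_\infty\le\eta$. The translates of $V$ have a finite $\eta$-net, so every point lies within a distance $r(\eta)<\infty$ of an $\eta$-period. Apply (\ref{holder}) with $w=V(\cdot+a)-V$ for the $(t\gamma/2)$-periods $\pm a$, and then use (\ref{rough}) and (\ref{lip}). We obtain
\begin{equation}
|d(x+a,y+a)-d(x,y)|\le Ct|x-y|+C_t\qquad\hbox{for all }a\in\RR^2,
\label{transl}
\end{equation}
with $C$ independent of $t$.

By (\ref{triangle}), the function $d_*(x)=C+\sup_yd(y+x,y)$ is subadditive. Hence $\alpha(x)=\lim_{r\to\infty}d_*(rx)/r$ exists, and by (\ref{lip}) the limit is uniform on $|x|=1$. It is subadditive, positively homogeneous, even, and positive for $x\ne0$, so it is a norm. As $t$ is arbitrary, (\ref{transl}) proves (\ref{shape}). By construction, $\alpha$ inherits every rotation and reflection symmetry of $V$.

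\smallskip
(ii) {\it Copies of the seed.} Let $\Lambda$ be the set of $\eta_0$-periods, with $\eta_0$ small. Apply the implicit function theorem at $\phi$ to the real equation $\cH u=f(u_+)$, where $u_+=\max(u,0)$, with the potential as parameter. For each $a\in\Lambda$ this gives a solution $\phi_a$ of (\ref{stat}) near $\phi(\cdot-a)$. It is positive because $\cH^{-1}$ improves positivity. By local uniqueness, mirror-image sites carry mirror-image solutions.

The centered profile $\phi_a(\cdot+a)\in H^2$ depends continuously on $V(\cdot+a)$. These profiles therefore form a precompact set, and they vanish uniformly at infinity. We claim that
\begin{equation}
c\,g_a\le\phi_a\le C_t\,g_a^{1-t},\qquad 0<t<1,\quad a\in\Lambda .
\label{tails}
\end{equation}
The lower bound follows from $f(\phi_a)\ge c{\bf 1}_{B(a)}$. For the upper bound, take a disc about $a$, with radius depending only on $t$, outside which $F(\phi_a^2)\le t\gamma/2$. Put $w=-F(\phi_a^2)$ outside this disc and $w=0$ inside. Then $(\cH+w)\phi_a$ is bounded and supported in the disc. Covering the disc by unit discs and using (\ref{holder}) and (\ref{lip}) proves the claim.

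The coupling of two copies is $J(a,b)=\ip{\cH\phi_a}{\phi_b}=\int f(\phi_a)\phi_b$, which is positive and symmetric. By (\ref{shape}), (\ref{tails}) and the triangle inequality for $\alpha$,
\[
\phi_a(x)\phi_b(x)\le C_t\,e^{-(1-3t)\alpha(a-b)}e^{-t\alpha(x-a)}
\]
for small $t$. Integration over $B(a)$ gives matching lower bounds. Hence, uniformly on $\Lambda$,
\begin{equation}
J(a,b)=e^{-\alpha(a-b)+o(|a-b|)},\qquad \|\phi_a\phi_b\|=e^{-\alpha(a-b)+o(|a-b|)} .
\label{overlap}
\end{equation}

\smallskip
(iii) {\it The contour.} Let $M=2S+1$, with indices $j=-S,\dots,S$ taken modulo $M$. We need a simple polygon with vertices $p_j$, where $p_{-j}$ is the mirror image of $p_j$, that has two properties in the norm $\alpha$:

(P1) Adjacent vertices are at distance $1$, and all other pairs are farther apart.

(P2) Each point of a side is strictly closer to the nearer end of that side than to any vertex off that side.

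The norm $\alpha$ is even in each coordinate. To describe the polygon, choose units on the axes so that $\alpha(1,0)=\alpha(0,1)=1$. Then
\[
\max(|x_1|,|x_2|)\le\alpha(x)\le|x_1|+|x_2| .
\]
By convexity, equality on the right at one point off the axes forces equality everywhere.

For $S\ge2$, choose $h\in[\frac14,1]$ and $h'\in[\frac34,1]$ with $\alpha(h,\frac34)=\alpha(h',\frac14)=1$. Set
\[
p_0=(0,0),\qquad p_j=(h+j-1,-\tfrac34)\quad(1\le j<S),\qquad p_S=(h+S-2+h',-\tfrac12).
\]
All sides have length $1$, including the {\it base} joining $p_S$ to $p_{-S}$. Nonadjacent vertices on opposite sides of the axis differ by at least $\frac54$ in $x_2$. Other nonadjacent vertices differ by more than $1$ in $x_1$, unless $S=2$ and $h+h'=1$. In that case $h=\frac14$, so $\alpha=|x_1|+|x_2|$ and $\alpha(p_2-p_0)=\frac32$. This proves (P1).

A point at distance $t<\frac12$ from an end of its side is at distance at least $1-t$ from the vertices off that side. At the midpoint, (P2) holds because each such vertex is nonadjacent to at least one of the two ends.

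For $S=1$, the rotational symmetry prevents the unit ball of $\alpha$ from being a rhombus, so $\alpha(\frac12,\frac12)<1$. Take $p_0=0$ and $p_1=(h,-\frac12)$, where $\alpha(p_1)=1$ and $h>\frac12$. Again only the midpoints need checking. Their distances to the opposite vertices are $h$ for the base and at least $\frac34$ for the other sides.

By compactness, the strict inequalities in (P1) and (P2) hold with a margin $2\sigma$, for some $0<\sigma<\frac14$.

We now enlarge the polygon by a factor $R\to\infty$, with $S$ fixed, and write $\varepsilon=e^{-R}$. Choose $\ell=o(R)$ much larger than $\sqrt R$ and than the errors in the exponents of (\ref{overlap}) at distances $O(R)$. Move each of the two base vertices toward the axis by the $\alpha$-distance $\ell$. Then replace every vertex by an $\eta_R$-period $a_j$ within distance $\sqrt R$ of it, where $\eta_R\to0$ sufficiently slowly.

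These choices can be made mirror symmetric. Indeed, mirror images of $\eta$-periods are $\eta$-periods, and the finite-net argument applied to translations along the axis lets us take $a_0$ on the axis. We have $a_j=Rp_j+o(R)$, and $V(\cdot+a_j)\to V$ uniformly together with its gradient, by interpolation.

Write $\phi_j=\phi_{a_j}$ and $J_j=J(a_j,a_{j+1})$. By (\ref{overlap}) and (P1),
\begin{equation}
J_j=\varepsilon^{1+o(1)},\qquad \rho:=\max_{j\ne l}\|\phi_j\phi_l\|=\varepsilon^{1+o(1)},\qquad
J(a_j,a_l)\le\varepsilon^{1+\sigma}\ \hbox{ for nonadjacent }j,l.
\label{sizes}
\end{equation}
The base is shorter than its neighbors by at least $\ell-O(\sqrt R)$, so $J_S>J_{S-1}$. Every other link has a distinct mirror partner of equal strength. Therefore {\it the smallest coupling $J_{\min}$ is attained on at least two links, neither of which is the base}.

\smallskip
(iv) {\it Lyapunov--Schmidt reduction.} This step follows the usual scheme \cite{floer,peli}. For $\theta\in\RR^M$ define
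\[
\Phi_\theta=\sum_je^{i\theta_j}\phi_j,\qquad t_j=ie^{i\theta_j}\phi_j,\qquad \chi_j=e^{i\theta_j}\psi(\cdot-a_j).
\]
Let $\cL$ be evaluated at any $u=\Phi_\theta+o(1)$ in $H^2$. Then, uniformly in $\theta$ and large $R$,
\begin{gather}
\|\cL t_j\|=o(1),\qquad \|\cL\chi_j+it_j\|_{H^1}=o(1),\label{quasi}\\
\|v\|_{H^2}\le C\|\cL v\|+C\sum_j|\ip v{t_j}|,\label{invert}\\
\ip{\cL v}v\ge c\|v\|_{H^1}^2-C\sum_j\big(\ip v{it_j}^2+\ip v{i\chi_j}^2\big).\label{coerc}
\end{gather}

To see this, consider first the seed alone. Its operator $\cL$ acts as $L_+$ on real parts and as $L_-=\cH-F(\phi^2)$ on imaginary parts. Both have essential spectrum in $[\gamma,\infty)$. Since $\phi>0$, we have $L_-\ge0$ with kernel $\RR\phi$, so $L_-$ is coercive on $\psi^\perp$ by (\ref{vk}). The space $\phi^\perp$ is the $L_+$-orthogonal complement of the negative direction $\psi$. As $L_+$ is invertible with one negative eigenvalue, it is coercive there. This gives (\ref{invert}) and (\ref{coerc}) for one lobe. The identities $L_-\phi=0$ and $L_+\psi=\phi$, with the separation of the lobes, give (\ref{quasi}).

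For $M$ lobes, take a partition $\zeta_\infty^2+\sum_j\zeta_j^2=1$, where the $\zeta_j$ have disjoint supports, $\zeta_j=1$ within distance $cR$ of $a_j$, and all first and second derivatives are $O(1/R)$. On the support of $\zeta_j$, the coefficients of $\cL$ differ by $o(1)$ from those of a translated and phase-rotated seed. On the support of $\zeta_\infty$ they differ by $o(1)$ from those of $\cH$. Summing the estimates for the pieces and absorbing the $O(1/R)$ commutators proves (\ref{invert}) and (\ref{coerc}).

Equation (\ref{stat}) is $\cA'(u)=0$, where
\[
\cA(u)=\tfrac12\ip{\cH u}u-\int G(u),\qquad G(u)=\tfrac12\int_0^{|u|^2}F(s)\,ds .
\]
On bounded sets, $|D^nG(u)|\le C|u|^{4-n}$ for $n\le4$. Let $z_j$ be bounded complex numbers whose two largest moduli are $r_1\ge r_2$. Taylor expansion about the largest one gives
\begin{align*}
f\Big(\sum_j z_j\Big)-\sum_j f(z_j)&=O(r_1r_2),\\
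G\Big(\sum_j z_j\Big)-\sum_j G(z_j)-\sum_{j\ne l}{\rm Re}\,f(z_j)\bar z_l&=O(r_1^2r_2^2).
\end{align*}
The same bounds hold after one or two derivatives in the phases of the $z_j$. With $z_j=e^{i\theta_j}\phi_j(x)$, they imply, in $C^2$ with respect to $\theta$,
\begin{equation}
\cA'(\Phi_\theta)=O(\rho)\ \hbox{in }L^2,\qquad
\cA(\Phi_\theta)=\sum_j\cA(\phi_j)-\sum_{j<l}J(a_j,a_l)\cos(\theta_j-\theta_l)+O(\rho^2).
\label{expand}
\end{equation}

We solve for $w\in H^2$ and real multipliers $c_l$ in
\begin{equation}
\cA'(\Phi_\theta+w)=\sum_lc_lt_l,\qquad \ip w{t_j}=0\quad\hbox{for all }j .
\label{ls}
\end{equation}
The linearization of this system at $w=0$, $c_l=0$ is Fredholm of index zero. It has a uniformly bounded inverse: pairing the first equation with the $t_j$ and using (\ref{quasi}) controls the multipliers, and (\ref{invert}) then controls $w$. The system is smooth, with derivatives bounded uniformly in $R$. The implicit function theorem and (\ref{expand}) give a unique small solution, which is $O(\rho)$ together with its first two $\theta$-derivatives.

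Put $u_\theta=\Phi_\theta+w$, $\tau_j=\partial_{\theta_j}u_\theta=t_j+O(\rho)$ and $\cW(\theta)=\cA(u_\theta)$. Expanding in $w$ gives $\cW-\cA(\Phi_\theta)=O(\rho^2)$ in $C^2$. By (\ref{sizes}),
\begin{equation}
\cW={\rm const}+\cW_0+O(\varepsilon^{1+\sigma})\ \hbox{ in }C^2,\qquad
\cW_0=-\sum_jJ_j\cos(\theta_{j+1}-\theta_j).
\label{reduced}
\end{equation}
We have $\partial_j\cW=\sum_lc_l\ip{t_l}{\tau_j}$, and the matrix here tends to $\|\phi\|^2$ times the identity. Every critical point of $\cW$ therefore gives an exact solution of (\ref{stat}). By uniqueness, a common shift of all phases only rotates $u_\theta$. Thus $\cW$ is invariant under this shift, and $\sum_j\tau_j=iu_\theta$.

\smallskip
(v) {\it The phases.} Write $\theta_{j+1}-\theta_j=\pi-\delta_j$. A critical point of $\cW_0$ with total phase $2\pi S$ is obtained from
\begin{equation}
J_j\sin\delta_j={\cal I}\quad\hbox{for all }j,\qquad \sum_j\delta_j=\pi .
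\label{current}
\end{equation}
The first condition is the power balance used for asymmetric vortices in Ref.~\cite{alexander}. As ${\cal I}$ increases from $0$ to $J_{\min}$, the sum $\sum_j\arcsin({\cal I}/J_j)$ increases from $0$ to a value greater than $\pi$, because two terms reach $\pi/2$ and the base term is positive. Hence (\ref{current}) has a solution with every $\delta_j\in(0,\pi/2)$. Denote a corresponding phase vector by $\theta^0$.

The angles may approach $0$ or $\pi/2$, but not exponentially fast in $R$. The largest one, $\delta_*\ge\pi/M$, occurs on the weakest links, and $2\delta_*+\delta_S\le\pi$. Therefore
\begin{equation}
\sin\delta_j\ge\frac{J_{\min}}{J_j}\sin\frac\pi M=\varepsilon^{o(1)},\qquad
\cos\delta_j\ge\cos\delta_*\ge\sin\frac{\delta_S}2=\varepsilon^{o(1)} .
\label{angles}
\end{equation}
For $\sum_j\xi_j=0$ it follows that
\[
\cW_0''(\theta^0)[\xi,\xi]=-\sum_jJ_j\cos\delta_j\,(\xi_{j+1}-\xi_j)^2\le-\varepsilon^{1+o(1)}|\xi|^2 .
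\]
Consider the ball $|\theta-\theta^0|\le\varepsilon^{\sigma/2}$ in the hyperplane $\sum_j(\theta_j-\theta_j^0)=0$. On it, $\cW''$ differs from $\cW_0''(\theta^0)$ by at most $\varepsilon^{1+\sigma/2+o(1)}$. Throughout the ball we thus have
\begin{equation}
\cW''[\xi,\xi]\le-\mu|\xi|^2\quad\hbox{for }\sum_j\xi_j=0,\qquad \mu=\varepsilon^{1+o(1)} .
\label{hess}
\end{equation}
On its boundary, $\cW-\cW(\theta^0)\le C\varepsilon^{1+3\sigma/2}-\mu\varepsilon^\sigma/2<0$. So $\cW$ has an interior maximum $\theta$, which is a critical point by shift invariance. From now on $u=u_\theta$ is the resulting solution. Its phase steps $\Delta_j=\pi-\delta_j+O(\varepsilon^{\sigma/2})$ lie in $(\pi/2,\pi)$ and sum to $2\pi S$.

\smallskip
(vi) {\it The charge.} At the point $x=(1-t)a_j+ta_{j+1}$, with $0\le t\le1$, Eqs.~(\ref{shape}) and (\ref{tails}) give
\[
\phi_l(x)=\varepsilon^{\alpha((1-t)p_j+tp_{j+1}-p_l)+o(1)}
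\]
uniformly in $t$. In particular, $\phi_j+\phi_{j+1}\ge\varepsilon^{1/2+o(1)}$. By (P2) and $\|w\|_\infty\le C\rho$, all other contributions to $u(x)$ are $O(\varepsilon^\sigma)(\phi_j+\phi_{j+1})$. Hence
\[
{\rm Re}\big[e^{-i(\theta_j+\Delta_j/2)}u(x)\big]\ge(\phi_j+\phi_{j+1})\big[\cos(\Delta_j/2)-C\varepsilon^\sigma\big]>0,
\]
since $\cos(\Delta_j/2)=\varepsilon^{o(1)}$ by (\ref{angles}). Along this side, $u$ stays in an open half-plane. At its ends the arguments are $\theta_j+o(1)$ and $\theta_j+\Delta_j+o(1)$, so the argument changes by $\Delta_j+o(1)$. The winding number is an integer equal to $S+o(1)$, and is therefore $S$.

\smallskip
(vii) {\it Stability.} The conserved energy $\cE(v)=\ip{\cL v}v$ is indefinite, because the slow oscillations between the lobes carry negative energy \cite{law}. We combine it with the energy of $\partial_zv$:
\begin{equation}
\cQ(v)=\cE(\cK v)-\nu\,\cE(v),\qquad v\in H^3 .
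\label{lyap}
\end{equation}
On a mode of frequency $\Omega$ this equals $(\Omega^2-\nu)\cE$, so the sign of the slow modes is reversed. This is the idea of a definitizing polynomial from Krein space theory \cite{langer}. The solution $u$ is smooth, so $\cK$ is a bounded perturbation of $i\nabla^2/2$ on $H^1$ and $H^3$ and generates a group on both. If $v$ solves (\ref{lin}), so does $\cK v$, and hence $\cQ$ is conserved. We show that it is positive modulo $iu$ for a small $\nu$ independent of $R$.

Every $v\in H^3$ has a unique decomposition
\[
v=\tau_\xi+\chi_m+v_\perp,\qquad \tau_\xi=\sum_j\xi_j\tau_j,\quad \chi_m=\sum_jm_j\chi_j,\quad
\ip{v_\perp}{it_j}=\ip{v_\perp}{i\chi_j}=0 .
\]
Indeed, $\ip{\tau_j}{i\chi_j}\to-\kappa$ and $\ip{\chi_j}{it_j}\to\kappa$, while all other pairings between the two families tend to zero. Adding a multiple of $iu=\sum_j\tau_j$ does not change $\cQ$, so we may assume $\sum_j\xi_j=0$.

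Differentiating $\cW$ and (\ref{ls}) at the critical point, where all $c_l$ vanish, gives
\[
\cE(\tau_\xi)=\cW''[\xi,\xi],\qquad \cL\tau_j=\sum_l(\partial_jc_l)\,t_l=O(\rho)\ \hbox{ in }H^1 .
\]
The essential inequality is $\rho^2\ll\mu$, which follows from (\ref{sizes}) and (\ref{hess}). By (\ref{quasi}), $\cE(\chi_m)=-(\kappa+o(1))|m|^2$ and $\ip{\cL\chi_m}{v_\perp}=o(1)|m|\,\|v_\perp\|$. The cross terms involving $\tau_\xi$ are at most $C\rho|\xi|(|m|+\|v_\perp\|)$. Young's inequality therefore yields
\begin{equation}
-\cE(v)\ge\frac\mu2|\xi|^2+\frac\kappa2|m|^2-C_1\|v_\perp\|_{H^1}^2 .
\label{first}
\end{equation}

Next, (\ref{coerc}) gives $\|\cK v_\perp\|\,\|v_\perp\|\ge\cE(v_\perp)\ge c\|v_\perp\|_{H^1}^2$. Elliptic regularity then gives $\|\cK v_\perp\|_{H^1}\ge c\|v_\perp\|_{H^3}$. The pairings
\[
\ip{\cK v_\perp}{it_j}=-\ip{v_\perp}{\cL t_j},\qquad \ip{\cK v_\perp}{i\chi_j}=-\ip{v_\perp}{\cL\chi_j}
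\]
are $o(1)\|v_\perp\|$ by (\ref{quasi}). A second use of (\ref{coerc}) thus shows that $\cE(\cK v_\perp)\ge c\|\cK v_\perp\|_{H^1}^2$. Moreover,
\[
\cK v=\cK v_\perp-\tau_m+r,\qquad \|r\|_{H^1}\le C\rho|\xi|+o(1)|m|,\qquad \|\cL\tau_m\|\le C\rho|m| .
\]
Expanding $\cE(\cK v)$ and applying Young's inequality again, we find
\begin{equation}
\cE(\cK v)\ge c_*\|v_\perp\|_{H^3}^2-C\rho^2|\xi|^2-o(1)|m|^2 .
\label{second}
\end{equation}
The constants $c_*$ and $C_1$ do not depend on $R$. Take $\nu=c_*/(2C_1)$. For large $R$, Eqs.~(\ref{first}) and (\ref{second}) give
\begin{equation}
\cQ(v)\ge\frac{\nu\mu}4|\xi|^2+\frac{\nu\kappa}4|m|^2+\frac{c_*}2\|v_\perp\|_{H^3}^2
\ge c(R)\,{\rm dist}_{H^3}(v,\RR iu)^2 .
\label{positive}
\end{equation}

Since also $\cQ(v)\le C\|v\|_{H^3}^2$, conservation of $\cQ$ proves (\ref{bounded}) with $H^3$ in place of $H^1$. The operator $\cK$ is a relatively compact perturbation of the skew-adjoint operator $-i\cH$. Any spectrum off the imaginary axis would thus consist of eigenvalues, with eigenfunctions in $H^3$, and the bound just proved excludes these. It follows that $\cK-1:H^3\to H^1$ is an isomorphism. It commutes with the flow and preserves $\RR iu$, which gives (\ref{bounded}) itself. This completes the proof of Theorem 1.

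\smallskip
(viii) {\it Existence of seeds.} We use the standard analysis of a narrow soliton at a potential minimum; compare \cite{floer,linwei,sivan}. Let $T$ be the positive radial decaying solution of $-\frac12\nabla^2T+T=T^3$ in $\RR^2$. It decays exponentially with its derivatives. The operator $L_0=-\frac12\nabla^2+1-3T^2$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_1T$ and $\partial_2T$ \cite{kwong}.

The lattice (\ref{lattice}) is even in both coordinates and satisfies $V\ge E/2$, so $\cH\ge\omega$. Near the origin, $V=E[\frac12+\frac18k^2|x|^2+O(k^4|x|^4)]$. Setting $\phi(x)=\sqrt\omega\,q(y)$ with $y=\sqrt\omega\,x$ turns (\ref{stat}) into
\begin{equation}
\big(-\tfrac12\nabla^2+1+W\big)q=f_b(q):=\frac{q^3}{1+bq^2},\qquad W(y)=\frac{V(y/\sqrt\omega)-E/2}{\omega},
\label{scaled}
\end{equation}
where $b=0$ in the cubic case and $b=\omega$ in the saturable case. It suffices to find a seed far enough along any sequence of parameters for which $b$, $k^2/\omega$ and $s=Ek^2/(8\omega^2)$ tend to zero. Along such a sequence,
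\[
0\le W\le Cs|y|^2,\qquad |\nabla W|\le Cs|y|,\qquad W/s\to|y|^2,\qquad \nabla W/s\to2y ,
\]
with pointwise limits.

Let $\cG=(-\frac12\nabla^2+1+W)^{-1}$, and let $\cG_0$ be the same operator with $W=0$. The kernel of $\cG$ is positive and dominated by that of $\cG_0$, so both operators are uniformly bounded from $L^2$ to $L^2\cap L^\infty$. From $\cG_0-\cG=\cG W\cG_0$ we see that $v\mapsto(\cG_0-\cG)(T^2v)$ has norm $O(s)$ between these spaces.

Consider the map $q\mapsto q-\cG f_b(q_+)$ on functions in $L^2\cap L^\infty$ that are even in both variables. Its value at $T$ tends to zero, and its second derivative is bounded near $T$. Its derivative at $T$ converges in norm to $1-3\cG_0T^2$, which is invertible in this class by the Fredholm alternative. The map therefore has a zero $q\to T$, which is positive. Outside a fixed disc, $-\nabla^2q+q\le0$, so $q$ decays exponentially, uniformly along the sequence. By (\ref{scaled}), the same holds for $\nabla q$, and $q\to T$ in $H^2$.

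The rescaled form of $L_+$ is $L=-\frac12\nabla^2+1+W-f_b'(q)$. We have $L\ge L_0-o(1)$, and $Lv\to L_0v$ for each exponentially decaying $v\in H^2$. Apply the min-max principle in each of the four parity classes. The spectrum of $L$ lies above some $c>0$, apart from three simple eigenvalues. One is below $-c$ and belongs to the even-even class. The other two, $\lambda_1,\lambda_2\to0$, belong to the mixed classes and have eigenfunctions $e_n\to\partial_nT$ in $L^2$. Differentiating (\ref{scaled}) gives $L\partial_nq=-q\,\partial_nW$. By dominated convergence,
\[
\lambda_n\ip{e_n}{\partial_nq}=-2s\int y_nT\,\partial_nT+o(s)=s\|T\|^2+o(s).
\]
Thus $\lambda_n>0$, and $L$ is invertible with exactly one negative eigenvalue.

For the slope condition, let $Z=1+y\cdot\nabla$. A direct computation from (\ref{scaled}) gives
\begin{equation}
LZq=-(2+2W+y\cdot\nabla W)q+\frac{2bq^5}{(1+bq^2)^2}.
\label{dilate}
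\end{equation}
Since $L^{-1}$ is uniformly bounded in the even-even class, $L^{-1}q\to-\frac12ZT$ in $L^2$. Pair (\ref{dilate}) with $L^{-1}q$, and use
\[
\ip{Zq}q=0,\qquad \ip{ZT}{|y|^2T}=-\int|y|^2T^2,\qquad \ip{ZT}{T^5}=\frac23\int T^6 .
\]
The result is
\[
\ip{L^{-1}q}q=-s\int|y|^2T^2-\frac b3\int T^6+o(s+b)<0 .
\]
This is (\ref{vk}), and Theorem 2 follows.

\smallskip
Finally, each of the vortices survives small changes of the lattice, even if they break the mirror symmetry. By (\ref{positive}), $\ker\cL=\RR iu$. For a smooth potential close to $V$ in the uniform $C^1$ norm, the implicit function theorem gives $\tilde u$ near $u$ with $\tilde\cA'(\tilde u)\in\RR iu$. Pairing with $i\tilde u$ shows that $\tilde\cA'(\tilde u)=0$, and the winding number is unchanged. The new form (\ref{lyap}) is close to $\cQ$ on $H^3$. It is therefore coercive on a fixed complement of $\RR iu$, and it is unaffected by adding multiples of $i\tilde u$. Stability follows as before.

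In particular, for $N=5$ the beams in (\ref{lattice}) may carry arbitrary constant phases. The vectors $b_j-b_5$, $1\le j\le4$, are rationally independent. By Kronecker's theorem, every such lattice has translates arbitrarily close to (\ref{lattice}) in $C^1$. Under the conditions of Theorem 2, it too supports linearly stable vortices of all charges.

\medskip
{\it Conclusions and future directions}. The five- and eight-beam quasicrystals place no upper bound on the charge of a linearly stable vortex. One symmetric stable fundamental soliton suffices to produce every charge at its own propagation constant. The stability statement covers the whole linearization of the continuum equation, and so excludes oscillatory as well as real instabilities. It is compatible with the cutoff of Refs.~\cite{ferrando,kartashov}, which concerns rotationally symmetric states. As in Ref.~\cite{law}, $S$ is measured on the contour through the lobes and counts all the enclosed singularities.

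Three questions remain open. First, for the saturable medium at the particular values $E=5$, $k=2\pi/5$, we have not proved that a seed exists. Theorem 1 reduces that case to checking the spectral and slope conditions for one real soliton. Second, the proof gives no numerical value for the required lobe separation, and the constant in (\ref{bounded}) depends on it. Finding the most compact stable rings would be the natural step toward an experiment. Third, the stability proved here is linear. The nonlinear coupling of the slow negative-energy modes to radiation may limit the lifetime of these vortices and deserves a separate study.

\end{document}
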